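# Peri-abelian categories, normality of Higgins commutators, and the Three Subobjects Lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cigoli, Gray and Van der Linden proved that a semi-abelian category satisfies (SH) and (NH) if and only if change of base in its fibration of points preserves the commutators of all pairs of normal subobjects. We show that it suffices to preserve the commutators $[Y,Y]$. Thus (SH)+(NH) is equivalent to Bourn's peri-abelianness. Similarly, (NH) holds as soon as derived subobjects are characteristic. We then show that (SH)+(NH) is equivalent to the Three Subobjects Lemma, to its $n$-ary version, and to preservation of all higher Higgins commutators of normal subobjects. These statements were previously known under the strictly stronger hypothesis of algebraic coherence.

## 1. Introduction

Throughout, $\mathcal C$ is a semi-abelian category. For subobjects of $X$, we write $[K_1,\dots,K_n]$ for the Higgins commutator and $[K,L]_X$ for the Huq commutator. We consider two conditions.

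* **(NH)** If $K,L\lhd X$, then $[K,L]\lhd X$.
* **(SH)** Two equivalence relations centralise each other whenever their normalisations commute. By [HV], this is equivalent to $[K,L,X]\le [K,L]_X$ for all $K,L\lhd X$.

Let $\mathrm{Pt}_Z(\mathcal C)$ be the category of points (split epimorphisms with a chosen section) over $Z$. The *change-of-base functors* are the pullback functors between these categories. They include the kernel functors $\mathrm{Pt}_Z(\mathcal C)\to\mathcal C$. We write $Z\flat A$ for the kernel of the projection $A+Z\to Z$.

### Previous results

Our starting point is the following theorem of Cigoli, Gray and Van der Linden.

**Theorem 0** ([CGV1, Proposition 6.1 and Theorem 6.5]). *The following are equivalent:*

* *$\mathcal C$ satisfies (SH)+(NH);*
* *$[K,L,X]\le[K,L]$ for all $K,L\lhd X$;*
* *the change-of-base functors preserve Huq commutators of pairs of normal subobjects;*
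* *every $\mathrm{Pt}_Z(\mathcal C)$ satisfies (SH)+(NH).*

They also showed that (NH) makes $[X,X]$ a characteristic subobject of $X$ [CGV1, Corollary 3.4]. Later work placed (SH)+(NH) between two other conditions.

*A necessary condition.* Bourn [Bo] calls $\mathcal C$ **peri-abelian** if the change-of-base functors commute with abelianisation. Gray and Van der Linden [GV] showed that this is equivalent to $[K,K,X]\le[K,K]$ for all $K\lhd X$. They introduced the weakening **(WNH)** of (NH), which asks that $[K,K]\lhd X$ whenever $K\lhd X$, and proved
$$\text{(SH)+(WNH)}\ \Longrightarrow\ \text{peri-abelian}\ \Longrightarrow\ \text{(WNH)}.$$

*A sufficient condition.* The category $\mathcal C$ is **algebraically coherent** [CGV2] if the kernel functors preserve binary joins of subobjects. Equivalently, $Z\flat(A+B)=Z\flat A\vee Z\flat B$ for all $A,B,Z$. Algebraic coherence implies:

* (SH)+(NH) and the Three Subobjects Lemma [CGV2, Theorems 6.18 and 7.1];
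* the decomposition of all higher commutators of normal subobjects into binary ones, and the agreement of the two lower central series (Simeu and Van der Linden [SV], answering a question of Berger and Bourn [BeB], who proved $[X,X,X]=[[X,X],X]$ in algebraically distributive categories);
* Hall's nilpotency criterion (Gray [Gr], with an improved bound by Liu, Xu and Zhang [LXZ]);
* a description, by binary commutators, of the central extensions relative to $n$-nilpotent objects (Gran, Gray and Volpe [GGV]).

For varieties of non-associative algebras over an infinite field, (NH) is equivalent to algebraic coherence [GMV]. In general even (SH)+(NH) is strictly weaker than algebraic coherence, as Heyting semilattices show [GGHVV].

### New results

**Theorem A.** *The following are equivalent:*

1. *$\mathcal C$ satisfies (NH);*
2. *$\mathcal C$ satisfies (WNH);*
3. *$[X,X]$ is a characteristic subobject of $X$ for every $X$.*

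Write $\Lambda(U_1,\dots,U_n)=[\cdots[[U_1,U_2],U_3],\dots,U_n]$ for the left-normed nested binary commutator, with $\Lambda(U)=U$.

**Theorem B.** *The following are equivalent:*

1. *$\mathcal C$ satisfies (SH)+(NH).*
2. *$\mathcal C$ is peri-abelian.*
3. *For all $A,B,Z$, the object $N=Z\flat(A+B)$ satisfies $N=Z\flat A\vee Z\flat B\vee[N,N]$.*
4. *(Three Subobjects Lemma.) For all $K,L,M\lhd X$,*
$$[K,L,M]=[[K,L],M]\vee[[K,M],L].$$
5. *For all $n\ge2$ and $K_1,\dots,K_n\lhd X$,*
$$[K_1,\dots,K_n]=\bigvee_{\sigma\in S_n,\ \sigma(1)=1}\Lambda(K_1,K_{\sigma(2)},\dots,K_{\sigma(n)}).$$
6. *The change-of-base functors preserve $n$-ary Higgins commutators of normal subobjects, for all $n\ge 2$.*

To my knowledge, the implication (2)⇒(1) of Theorem A is new, as are the implications (2)⇒(3)⇒(1) and (1)⇒(4),(5),(6) of Theorem B. The remaining implications needed for the equivalences are known or immediate.

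Theorem B strengthens Theorem 0 in both directions. Preserving derived subobjects already forces (SH)+(NH), and (SH)+(NH) forces preservation of commutators of normal subobjects in every arity. The theorem also gives the exact hypothesis for the decomposition theorems of [CGV2] and [SV]. Condition (3) identifies this hypothesis as algebraic coherence up to abelianisation.

Section 6 extends the nilpotency theorems listed above to all peri-abelian categories. Section 7 gives three examples:

* a natural non-arithmetical variety that is peri-abelian but not algebraically coherent;
* a variety showing that (SH) has no analogue of Theorem A;
* a variety showing that (NH) alone passes neither to ternary commutators nor to categories of points.

## 2. Preliminaries

We use the following standard facts about semi-abelian categories [BB].

**(S1)** Direct images preserve joins, and regular epimorphisms send normal subobjects to normal subobjects. Finite meets, finite joins and inverse images of normal subobjects are normal. If $J\lhd X$ has quotient map $q$, then $q^{-1}q(S)=J\vee S$ for every $S\le X$.

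**(S2)** If $e$ is an idempotent endomorphism of $P$ with kernel $K$, then $K\wedge e(P)=0$ and $K\vee e(P)=P$. Consequently, if $S\le P$ is *$e$-invariant*, meaning $e(S)\le S$, then $S=(K\wedge S)\vee e(S)$.

**(S3)** Each $\mathrm{Pt}_Z(\mathcal C)$ is semi-abelian. A change-of-base functor $F$ preserves finite limits and regular epimorphisms. It therefore preserves short exact sequences, direct images and inverse images. By (S1),
$$F(J\vee S)=FJ\vee FS\quad\text{whenever $J$ is normal.}$$

In particular, $\mathcal C$ is peri-abelian exactly when $F[Y,Y]=[FY,FY]$ for every change-of-base functor $F$ and every point $Y$ in its domain.

Given $K_1,\dots,K_n\le X$, let $\varepsilon_i$ be the endomorphism of $K_1+\dots+K_n$ that kills the $i$-th summand and fixes the others. The *co-smash product* is $\bigwedge_i\operatorname{Ker}\varepsilon_i$. The *Higgins commutator* $[K_1,\dots,K_n]$ is its image in $X$. We need the following properties, from [MM] and [HV]; see also [SV, §1].

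**(H1)** The commutator is symmetric, monotone, and independent of the ambient object. It vanishes if one entry is $0$.

**(H2)** For every morphism $g\colon X\to X'$, we have $g[K_1,\dots,K_n]=[gK_1,\dots,gK_n]$.

**(H3)** $[K,L\vee M]=[K,L]\vee[K,M]\vee[K,L,M]$.

**(H4)** We have $K\lhd X$ if and only if $[K,X]\le K$. The commutator $[K,L]$ is normal in $K\vee L$, and its normal closure in $X$ is $[K,L]_X$. It vanishes if and only if there is a *cooperator* $K\times L\to X$, that is, a morphism restricting to the two inclusions. The image of a cooperator is $K\vee L$.

Applying (H2) to $X\to X/K_i$ gives:

**(H5)** If $K_i\lhd X$, then $[K_1,\dots,K_n]\le K_i$.

**Lemma 2.1.** *Let $e$ be an idempotent on $P$ with kernel $K$. Let $J\lhd P$ satisfy $J\le K$, and let $q\colon P\to P/J$ be the quotient map. Then $e$ induces an idempotent $\bar e$ on $P/J$ with kernel $q(K)$ and image $qe(P)$. Moreover,*
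$$K\wedge(J\vee e(P))=J.$$

*Proof.* Since $e(J)=0$, there is a unique $\bar e$ with $\bar eq=qe$. It is idempotent and has image $qe(P)$. We have
$$K\le e^{-1}(J)\le e^{-1}(K)=\operatorname{Ker}(e^2)=K.$$
Thus $\operatorname{Ker}(\bar eq)=e^{-1}(J)=K$, so $\operatorname{Ker}\bar e=q(K)$.

Finally, $q$ sends $K\wedge(J\vee e(P))$ into the meet of the kernel and the image of $\bar e$, which is $0$. Hence $K\wedge(J\vee e(P))\le J$. The reverse inclusion is clear. ∎

The next observation is a variant of one in [GV, §3].

**Lemma 2.2.** *If $P=C\vee S$ and $[C,P]=0$, then $[P,P]\le S$.*

*Proof.* By (H4) there is a cooperator $\chi\colon C\times S\to P$, and it is a regular epimorphism. The first projection sends $[C\times S,C\times S]$ to $[C,C]=0$. So this commutator lies in $0\times S$. Now apply $\chi$ and (H2). ∎

## 3. Polarisation

The following lemma recovers the commutator of two subobjects from the derived subobject of their join. It holds in every semi-abelian category.

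**Lemma 3.1 (Polarisation).** *Let $e,f$ be commuting idempotents on $P$. Put $K=\operatorname{Ker}e$, $L=\operatorname{Ker}f$ and $N=K\vee L$. Then*
$$[K,L]\;=\;K\wedge L\wedge[N,N]\;=\;K\wedge L\wedge\bigl(f(K)\vee e(L)\vee[N,N]\bigr).$$

*Proof.* By (H1) and (H5), each expression is contained in the next. Call the last one $T$. We must show that $T\le[K,L]$.

*Reduction.* Since $ef=fe$, we have $f(K)\le K$ and $e(L)\le L$. Hence $e$ and $f$ restrict to $N$, with the same kernels, and we may assume that $P=N$.

Now $J=[K,L]$ is normal in $P$ and is contained in $K\wedge L$. Let $q$ be its quotient map. By Lemma 2.1, $e$ and $f$ induce commuting idempotents on $P/J$ with kernels $q(K)$ and $q(L)$. These kernels commute by (H2), and $q(T)$ is contained in the analogue of $T$ for the induced idempotents. It therefore suffices to prove that $T=0$ when
$$P=K\vee L\qquad\text{and}\qquad[K,L]=0.$$

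Put
$$C=K\wedge L,\qquad A=f(K),\qquad B=e(L),\qquad S=A\vee B.$$
By (S2), $K=C\vee A$ and $L=C\vee B$. Thus $P=C\vee S$.

*Step 1: $[P,P]\le S$.* The cooperator $\psi\colon K\times L\to P$ is a regular epimorphism. The two product projections send $[C\times0,K\times L]$ to $[C,K]$ and $[0,L]$. Both vanish, the first because $C\le L$. Hence $[C\times0,K\times L]=0$. Applying $\psi$ gives $[C,P]=0$, and Lemma 2.2 gives $[P,P]\le S$.

*Step 2: $C\wedge S=0$.* Since $A\le K$ and $B\le L$, there is a cooperator $\varphi\colon A\times B\to P$, with image $S$. The map $f$ fixes $A$ and kills $B$, while $e$ kills $A$ and fixes $B$. The two injections into $A\times B$ are jointly epic, so
$$\langle f,e\rangle\varphi\colon A\times B\to P\times P$$
is the product of the two inclusions. In particular it is monic. Hence $\varphi$ identifies $A\times B$ with $S$, and $\langle f,e\rangle$ is monic on $S$. Since $\operatorname{Ker}\langle f,e\rangle=C$, we get $C\wedge S=0$.

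The two steps give $T=C\wedge(S\vee[P,P])=C\wedge S=0$. ∎

To apply the lemma to arbitrary normal subobjects, we lift them to a coproduct, as in [HV] and [SV]. Given $K_1,\dots,K_n\lhd X$, put
$$P=K_1+\dots+K_n+X.$$
Let $\pi\colon P\to X$ be the split epimorphism induced by the inclusions and $1_X$. Let $e_i\colon P\to P$ kill the summand $K_i$ and fix all other summands. The $e_i$ are commuting idempotents. Put
$$\widetilde K_i=\operatorname{Ker}e_i.$$
This is the normal closure of the $i$-th summand, because the projection onto the sum of the other summands is the cokernel of the $i$-th injection.

**Lemma 3.2.** *We have $\pi(\widetilde K_i)=K_i$. Both $[K_1,\dots,K_n]$ and $[K_1,\dots,K_n,X]$ are contained in $\pi(\widetilde K_1\wedge\dots\wedge\widetilde K_n)$.*

*Proof.* The normal subobject $\pi^{-1}(K_i)$ contains the $i$-th summand, so it contains $\widetilde K_i$. The summand itself maps onto $K_i$. This proves the first assertion.

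By (H2), the two commutators are the images of $[\widetilde K_1,\dots,\widetilde K_n]$ and $[\widetilde K_1,\dots,\widetilde K_n,P]$. Now use (H5). ∎

### Proof of Theorem A

A subobject $S\le X$ is characteristic if and only if $S\lhd Y$ whenever $X\lhd Y$ [CGV1, Proposition 3.2]. Thus (2) and (3) are equivalent. Clearly (1) implies (2).

Assume (2), and let $K_1,K_2\lhd X$. In the construction above, $N=\widetilde K_1\vee\widetilde K_2$ is normal in $P$, so $[N,N]\lhd P$. By Lemma 3.1,
$$[\widetilde K_1,\widetilde K_2]=\widetilde K_1\wedge\widetilde K_2\wedge[N,N]$$
is normal in $P$. Its image under the regular epimorphism $\pi$ is $[K_1,K_2]$, which is therefore normal in $X$. ∎

## 4. Theorem B: equivalence of (1), (2) and (3)

**(1)⇒(2).** Apply Theorem 0 to the pair of normal subobjects $(Y,Y)$ of a point $Y$.

**(2)⇒(3).** We prove slightly more. Let $F\colon\mathrm{Pt}_Z(\mathcal C)\to\mathcal C$ be the kernel functor, and suppose that $Y=Y_1\vee Y_2$ in $\mathrm{Pt}_Z(\mathcal C)$. Put $Y'=[Y,Y]$, computed in $\mathrm{Pt}_Z(\mathcal C)$. Every subobject of $Y$ containing $Y'$ is normal, by (H4). Using (S3) twice and then (2), we get
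$$FY=F(Y'\vee Y_1)\vee FY_2=[FY,FY]\vee FY_1\vee FY_2. \tag{4.1}$$
Condition (3) is the case $Y=A+B+Z$, $Y_1=A+Z$, $Y_2=B+Z$.

**(3)⇒(1).** On $P=A+B+Z$, let $e$ and $f$ be the idempotents killing $A$ and $B$ respectively and fixing the other summands. Let $K$ and $L$ be their kernels.

The join $N=K\vee L$ is the normal closure of the first two summands, so $N=Z\flat(A+B)$. Also,
$$f(K)=K\wedge f(P)=Z\flat A,\qquad e(L)=L\wedge e(P)=Z\flat B.$$
Condition (3) thus says that $f(K)\vee e(L)\vee[N,N]=N$. Lemma 3.1 gives $[K,L]=K\wedge L$.

Apply this to the coproduct of Section 3, with $A=K_i$, $B=K_j$, and $Z$ the sum of the remaining summands. For any $n\ge2$ we obtain
$$\widetilde K_i\wedge\widetilde K_j=[\widetilde K_i,\widetilde K_j]\qquad(i\ne j). \tag{4.2}$$
For $n=2$, Lemma 3.2 now gives
$$[K_1,K_2,X]\le\pi(\widetilde K_1\wedge\widetilde K_2)=\pi[\widetilde K_1,\widetilde K_2]=[K_1,K_2].$$
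By Theorem 0, this is (SH)+(NH). ∎

## 5. Theorem B: higher commutators

Until the last subsection of this section, assume the equivalent conditions (1)–(3). Thus binary commutators of normal subobjects are normal, and (4.2) holds.

### A Leibniz rule

Let $U,V\lhd X$, let $T\le U$, and let $S\le X$. By Theorem 0, $[T,V,S]\le[U,V,X]\le[U,V]$. Hence (H3) gives
$$[T,V\vee S]\le[U,V]\vee[T,S]. \tag{5.1}$$
Taking $T=U$ shows that the commutator of normal subobjects distributes over finite joins.

**Lemma 5.1.** *Let $e$ be an idempotent on $P$ with kernel $K$, and let $U,V$ be normal $e$-invariant subobjects of $P$. Then $U\vee V$ and $[U,V]$ are normal and $e$-invariant, and*
$$K\wedge(U\vee V)=(K\wedge U)\vee(K\wedge V), \tag{5.2}$$
$$K\wedge[U,V]=[K\wedge U,V]\vee[U,K\wedge V]. \tag{5.3}$$

*Proof.* The first assertion follows from (S1), (H2) and (NH).

In each formula, the right-hand side $J$ is normal in $P$ and is contained in the left-hand side, hence in $K$. By Lemma 2.1, it suffices to show that $U\vee V$, respectively $[U,V]$, is contained in $J\vee e(P)$.

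By (S2),
$$U=(K\wedge U)\vee e(U),\qquad V=(K\wedge V)\vee e(V).$$
This settles (5.2). For (5.3), apply (5.1) twice:
$$[U,V]\le[U,K\wedge V]\vee[U,e(V)],$$
$$[e(V),U]\le[V,K\wedge U]\vee[e(V),e(U)].$$
Since $[e(V),e(U)]\le e(P)$, we obtain $[U,V]\le J\vee e(P)$. ∎

### Proof of (4) and (5)

Let $K_1,\dots,K_n\lhd X$. A *bracketing* on a non-empty set $I$ of indices is a nested binary commutator in which each index of $I$ occurs exactly once. On a singleton it is just the corresponding subobject. We write $w(K)$ and $w(\widetilde K)$ for the values of a bracketing $w$ on the two families of Section 3.

*Step 1: every bracketing $w$ on $\{1,\dots,n\}$ satisfies*
$$w(K)\le[K_1,\dots,K_n]. \tag{5.4}$$
Evaluate $w$ on the summands of $K_1+\dots+K_n$. By (H1) and (H2), the result is killed by every $\varepsilon_i$, so it lies in the co-smash product. Taking images in $X$ gives (5.4).

*Step 2: the Three Subobjects Lemma.* For $n=3$, equations (4.2) and (5.3) give
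$$
\begin{aligned}
\widetilde K_1\wedge\widetilde K_2\wedge\widetilde K_3
&=\widetilde K_1\wedge[\widetilde K_2,\widetilde K_3]\\
&=[\widetilde K_1\wedge\widetilde K_2,\widetilde K_3]\vee[\widetilde K_2,\widetilde K_1\wedge\widetilde K_3]\\
&=[[\widetilde K_1,\widetilde K_2],\widetilde K_3]\vee[[\widetilde K_1,\widetilde K_3],\widetilde K_2].
\end{aligned}
$$
Lemma 5.1 applies here because the $e_j$ commute, so every $\widetilde K_i$ is invariant under every $e_j$.

Applying $\pi$ and Lemma 3.2 gives one inclusion in (4), and (5.4) gives the other. It follows from (4) and (5.4) that all normal subobjects $U,V,W$ satisfy
$$[U,[V,W]]\le[[U,V],W]\vee[[U,W],V]. \tag{5.5}$$

*Step 3: $[K_1,\dots,K_n]$ is the join of all bracketings.* Each $w(\widetilde K)$ is normal and invariant under all $e_j$, by Lemma 5.1.

We claim that if $w$ is a bracketing on $I$ and $j\notin I$, then $\widetilde K_j\wedge w(\widetilde K)$ is a join of bracketings of the $\widetilde K_i$ on $I\cup\{j\}$. For $|I|=1$, this is (4.2). For $w=[u,v]$, equation (5.3) gives
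$$\widetilde K_j\wedge w(\widetilde K)=[\widetilde K_j\wedge u(\widetilde K),\,v(\widetilde K)]\vee[u(\widetilde K),\,\widetilde K_j\wedge v(\widetilde K)].$$
The claim follows by induction and distributivity.

By the claim, (5.2), and induction on $m$, the meet $\widetilde K_1\wedge\dots\wedge\widetilde K_m$ is a join of bracketings on $\{1,\dots,m\}$. Take $m=n$ and apply $\pi$. Lemma 3.2 and (5.4) then give
$$[K_1,\dots,K_n]=\bigvee_w w(K).$$

*Step 4: reduction to left-normed bracketings.* This is the usual argument from Lie algebras. For every $U\lhd X$ and every bracketing $v$ on $I$,
$$[U,v(K)]\le\bigvee\Lambda(U,K_{i_1},\dots,K_{i_r}), \tag{5.6}$$
where the join runs over all orderings of $I$. We prove this by induction on $|I|$, for all $U$ simultaneously. The singleton case is trivial. If $v=[v',v'']$, then (5.5) bounds the left-hand side by
$$[[U,v'(K)],v''(K)]\vee[[U,v''(K)],v'(K)].$$
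Apply the induction hypothesis twice to each term, using distributivity.

By symmetry, a bracketing involving the index $1$ and at least one other index can be written as $[u,v]$ with $1$ occurring in $u$. By induction on the length, $u(K)$ is contained in a join of left-normed bracketings on the same indices that begin with $K_1$. Distributivity and (5.6) give the same conclusion for $[u(K),v(K)]$. Together with Step 3, this proves (5).

### Proof of (6)

By Theorem 0, every $\mathrm{Pt}_Z(\mathcal C)$ satisfies (SH)+(NH). By what we have just proved, it therefore satisfies (5).

A change-of-base functor preserves binary Huq commutators of normal subobjects, by Theorem 0. These agree with the Higgins commutators in both its domain and its codomain. It also preserves finite joins of normal subobjects, by (S3). Hence it preserves the right-hand side of (5), which proves (6).

### The converse implications

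Now let $\mathcal C$ be any semi-abelian category. Condition (4) is the case $n=3$ of (5). If (4) holds and $K,L\lhd X$, then
$$[K,L,X]=[X,K,L]=[[X,K],L]\vee[[X,L],K]\le[K,L].$$
So (1) holds by Theorem 0. Finally, (2) is the special case of (6) concerning $[Y,Y]$. This completes the proof of Theorem B. ∎

**Corollary 5.2.** *In a peri-abelian category, Higgins commutators of any number of normal subobjects are normal. They distribute over finite joins of normal subobjects in each variable.*

*Proof.* The right-hand side of (5) has both properties. ∎

## 6. Applications to nilpotency

Put $\gamma_1X=X$ and $\gamma_{n+1}X=[\gamma_nX,X]$. By (H4) these subobjects are normal, so they form the usual Huq lower central series. The object $X$ is *nilpotent of class at most $n$* if $\gamma_{n+1}X=0$.

Under algebraic coherence, part (a) of the next theorem is due to [SV], part (b) to [GGV], and part (c) to [Gr] and [LXZ]. The bound in (c) is Stewart's bound for groups [St].

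**Theorem C.** *Let $\mathcal C$ be peri-abelian.*

**(a)** *For $n\ge2$, we have $\gamma_nX=[X,\dots,X]$, with $n$ entries.*

**(b)** *A regular epimorphism $g\colon X\to X'$ with kernel $K$ is central relative to the objects of class at most $n$, in the sense of [JK], if and only if $\Lambda(K,X,\dots,X)=0$, with $n$ copies of $X$.*

**(c)** *Let $c,d\ge1$. If $N\lhd X$ has class at most $c$ and $X/[N,N]$ has class at most $d$, then $X$ has class at most $cd+(c-1)(d-1)$.*

**(d)** *The kernel functors preserve binary joins of arbitrary subobjects of a point whose kernel is nilpotent.*

*In particular, a semi-abelian category whose objects are all nilpotent is algebraically coherent if and only if it is peri-abelian.*

*Proof.* **(a)** Take every $K_i=X$ in Theorem B(5). Together with (5.4), this also gives
$$[\gamma_jX,\gamma_kX]\le\gamma_{j+k}X. \tag{6.1}$$

**(b)** Let $R$ be the kernel pair of $g$, with projections $p_1,p_2$ and diagonal $\delta$. Put $K'=\operatorname{Ker}p_1$. By [JK], as recalled in [GGV, §3], the extension $g$ is central exactly when $p_1$ is a trivial extension. This in turn means that $K'\wedge\gamma_{n+1}R=0$.

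We claim that
$$K'\wedge\gamma_{m+1}R=\Lambda(K',R,\dots,R)\qquad(m\text{ copies of }R).$$
The case $m=0$ is trivial. For $m\ge1$, note that $K'$ is the kernel of the idempotent $\delta p_1$, and that $\gamma_mR$ is invariant under every endomorphism of $R$. Hence (5.3) gives
$$K'\wedge\gamma_{m+1}R=[K'\wedge\gamma_mR,R]\vee[\gamma_mR,K'].$$
By induction, the first term is $\Lambda(K',R,\dots,R)$. The second term is contained in the first, by (5.4) and Theorem B(5). This proves the claim.

The map $p_2$ is monic on $K'$ and sends $\Lambda(K',R,\dots,R)$ onto $\Lambda(K,X,\dots,X)$. Thus one vanishes exactly when the other does.

**(c)** We follow the group-theoretic counting argument. For $U\lhd X$, write $DU=[U,X]$. By (5.5),
$$D[U,V]\le[DU,V]\vee[U,DV]\qquad(U,V\lhd X).$$
Put $s(j)=d+(j-1)(2d-1)$. We prove by strong induction on $r\ge1$ that
$$D^{s(r)}X\le\gamma_{r+1}N.$$
For $r=1$, this is the hypothesis on $X/[N,N]$. For $r\ge2$, put $m=(r-1)(2d-1)$. Then
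$$D^{s(r)}X\le D^m[N,N]\le\bigvee_{a+b=m}[D^aN,D^bN].$$

Fix $a,b\ge0$ with $a+b=m$. Let $j,k\ge1$ be least such that $a<s(j)$ and $b<s(k)$. Since $m<s(r)$, we have $j,k\le r$. Moreover $D^aN\le\gamma_jN$. This is trivial for $j=1$, and otherwise follows from $a\ge s(j-1)$ and the induction hypothesis. Similarly, $D^bN\le\gamma_kN$. Finally,
$$(r-1)(2d-1)=a+b\le s(j)+s(k)-2<(j+k-1)(2d-1),$$
so $j+k\ge r+1$. By (6.1), $[D^aN,D^bN]\le\gamma_{r+1}N$.

This completes the induction. Take $r=c$, and note that $s(c)=cd+(c-1)(d-1)$.

**(d)** Let $F$ be the kernel functor, and let $Y_1,Y_2\le Y$ with $FY$ nilpotent. Subobjects of nilpotent objects are nilpotent, so we may assume that $Y=Y_1\vee Y_2$. Put $N=FY$ and $S=FY_1\vee FY_2$. By (4.1),
$$N=S\vee[N,N].$$

For nilpotent $N$, this equality forces $S=N$, by induction on the class. The case $N=0$ is trivial. If $\gamma_{c+1}N=0$ with $c\ge1$, the induction hypothesis applied to $N/\gamma_cN$ gives $N=\gamma_cN\vee S$. Lemma 2.2 then gives $[N,N]\le S$, so $N=S$.

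The final assertion follows from (d) and the fact that algebraic coherence implies (SH)+(NH). ∎

## 7. Examples

In a semi-abelian variety, $[K_1,\dots,K_n]$ consists of the values $t(\mathbf k_1,\dots,\mathbf k_n)$, where $\mathbf k_i$ is a tuple from $K_i$ and the term $t$ vanishes identically when any one of its $n$ tuples of variables is set to zero. To see this, cover each $K_i$ by a free algebra and apply (H2) to the induced map from their coproduct to $X$.

Suppose that the algebras are vector spaces with multilinear operations. Then the commutator is spanned by the values of *words*, that is, composites of those operations, involving at least one variable from each tuple. Indeed, the linear operator $\prod_i(1-\varepsilon_i)$ fixes the co-smash product, fixes these words, and kills all other words.

### 7.1. Smooth algebras are peri-abelian but not algebraically coherent

In an arithmetical category, such as that of Heyting semilattices, the commutator of normal subobjects is just their intersection [GGHVV]. In the following example it is the product of ideals.

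Consider the algebraic theory whose $n$-ary operations are the smooth functions $\mathbb R^n\to\mathbb R$ vanishing at the origin, with their usual composition. Its algebras are a non-unital version of $C^\infty$-rings. The theory has a unique constant and contains a group operation, so the variety is semi-abelian. The free algebra on $n$ generators consists of the $n$-ary operations.

*The variety is peri-abelian.* Let $K,L\lhd X$. An element of $[K,L,X]$ has the form $f(\mathbf k,\mathbf l,\mathbf x)$, where $f(0,\mathbf v,\mathbf w)=f(\mathbf u,0,\mathbf w)=0$. Integrating twice gives
$$f=\sum_{i,j}u_ih_{ij},\qquad
h_{ij}=v_j\int_0^1\!\!\int_0^1\frac{\partial^2f}{\partial u_i\partial v_j}(s\mathbf u,t\mathbf v,\mathbf w)\,ds\,dt.$$
Each $h_{ij}$ is an operation that vanishes when $\mathbf v=0$. Hence $h_{ij}(\mathbf k,\mathbf l,\mathbf x)\in L$, as one sees in $X/L$.

Thus $f(\mathbf k,\mathbf l,\mathbf x)$ belongs to the set $KL$ of sums of products. Since $KL\subseteq[K,L]$, we get $[K,L,X]\le[K,L]$, and the variety is peri-abelian. The same argument without $\mathbf w$ shows that $[K,L]=KL$.

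*The variety is not algebraically coherent.* Let $A,B,Z$ be free on single generators $a,b,z$. Choose numbers $\lambda_{ij}\in[0,1]$, for $i,j\ge1$, that are linearly independent over $\mathbb Q$. The everywhere convergent series
$$f(a,b,z)=\sum_{i,j\ge1}\frac{a^ib^j}{i!\,j!}\exp(\lambda_{ij}z)$$
defines an analytic function belonging to $Z\flat(A+B)$. If $f$ belonged to $Z\flat A\vee Z\flat B$, we could write
$$f=\Phi\bigl(g_1(a,z),\dots,g_r(a,z),h_1(b,z),\dots,h_r(b,z)\bigr),$$
with all functions smooth and $g_s(0,z)=h_s(0,z)=0$.

Fix $n>2r$. For $1\le i,j\le n$, apply $\partial_a^i\partial_b^j$ and set $a=b=0$. The derivatives of $\Phi$ are then evaluated at the origin, so they are constants. By the chain rule, the $n^2$ functions $\exp(\lambda_{ij}z)$ are real polynomials in the $2rn$ functions
$$\partial_a^pg_s(0,z),\qquad\partial_b^ph_s(0,z)\qquad(1\le p\le n,\ 1\le s\le r).$$
Since $n^2>2rn$, these exponentials would be algebraically dependent over $\mathbb R$. But distinct monomials in them are exponentials with distinct exponents, and so are linearly independent. This is a contradiction.

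### 7.2. There is no analogue of Theorem A for (SH)

Consider $\mathbb F_2$-vector spaces with a bilinear product and a symmetric trilinear operation $t$ satisfying
$$t(xx,y,z)=t(x,y,z).$$

The diagonal case of (SH) holds: $[K,K,X]\le[K,K]_X$ for every $K\lhd X$. To check this, pass to the quotient by $[K,K]_X$. Then $KK=0$, and the identity gives $t(K,X,X)=0$. In a word with two entries from $K$, the smallest subword containing both is an operation with two arguments in the ideal $K$. It therefore vanishes, and $[K,K,X]=0$.

Nevertheless, (SH) fails. Let $X$ have basis $a,b,z,c$, and set
$$aa=a,\qquad bb=b,\qquad zz=z,\qquad t(a,b,z)=c.$$
Extend $t$ symmetrically, and let all other values on basis vectors be zero. The defining identity holds because $xx-x\in\langle c\rangle$ for every $x$.

Take the ideals $K=\langle a,c\rangle$ and $L=\langle b,c\rangle$. We have $KL=LK=0$, and $t$ vanishes on their sum. Thus addition $K\times L\to X$ is a cooperator, and $[K,L]_X=0$. However, $0\ne c\in[K,L,X]$.

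### 7.3. (NH) alone passes neither to ternary commutators nor to points

Consider vector spaces over a field with a bilinear product and a trilinear operation $t$. Require every composite of two of these operations to vanish, except those of the form $y\cdot t(a,b,c)$, and impose
$$y\cdot t(a,b,c)=c\cdot t(a,b,y).$$
For an ideal $K$, the subspace $[K,K]=KK+t(K,K,K)$ is again an ideal. Indeed, if $a,b,c\in K$, the right-hand side of the identity lies in $KK$. By Theorem A, the variety satisfies (NH).

Let $X$ have basis $k,l,m,x,u,v,w$, where the only non-zero values on basis vectors are
$$t(k,l,m)=u,\qquad t(k,l,x)=v,\qquad x\cdot u=m\cdot v=w.$$
The required composites vanish, and the bilinear map $(y,c)\mapsto y\cdot t(k,l,c)$ is symmetric. So $X$ belongs to the variety. The subspace $\langle u\rangle$ is not an ideal, since $x\cdot u=w$.

*Ternary commutators.* Take the ideals
$$K=\langle k,u,v,w\rangle,\qquad L=\langle l,u,v,w\rangle,\qquad M=\langle m,u,v,w\rangle.$$
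A non-zero word with at least three entries has the form $t(a,b,c)$ or $y\cdot t(a,b,c)$. On $K\vee L\vee M$, the first takes values in $\langle u\rangle$ and the second vanishes. Hence $[K,L,M]=\langle u\rangle$, which is not normal. In the notation of [GGHVV], (NH) does not imply $(\mathrm{NH})^3$. By Corollary 5.2, (SH)+(NH) implies $(\mathrm{NH})^n$ for all $n$.

*Points.* The coordinate projection onto $Z=\langle m\rangle$ makes $X$ a point over $Z$. Put $I=K\vee L$ and $Y=I\oplus Z$, as a subspace of $X$. Then $Y$ is normal in $X$ in $\mathrm{Pt}_Z$, being the kernel there of $X\to X/I$.

The point $Y$ is not abelian. A cooperator $Y\times_ZY\to Y$ would have to send
$$t\bigl((k,0),(0,l),(m,m)\bigr)=0$$
to $t(k,l,m)=u$.

On the other hand, $\langle u\rangle$ is an ideal of $Y$, and $Y/\langle u\rangle$ is an abelian point. Its only non-zero operation on basis vectors is $m\cdot v=w$, so $(i+z,i'+z)\mapsto i+i'+z$ is a cooperator.

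It follows that the commutator $[Y,Y]$, computed in $\mathrm{Pt}_Z$, has kernel $\langle u\rangle$. The kernel of a normal subobject of the point $X$ must be an ideal of $X$. Thus $[Y,Y]$ is not normal, and $\mathrm{Pt}_Z$ does not satisfy (NH).
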